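\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\fg{{\mathfrak g}}

\begin{document}

\title[A direct proof of homogeneity]{Fano manifolds with smooth $\P^1$-fibrations: a direct proof of homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski proved that the complete flag manifolds are the only Fano manifolds all of whose elementary contractions are smooth $\P^1$-fibrations. We give a short proof of their theorem. Starting from one quadratic relation among divisor classes, we write the tangent bundle as a quotient of a trivial bundle. No root system, homogeneous model or distinction of cases is needed.
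\end{abstract}

\maketitle

\section{Introduction}

A rational homogeneous manifold is defined by means of a group, and it is usually difficult to recover the group from the geometry of the manifold. The best known instance of this problem is the conjecture of Campana and Peternell \cite{CP}, which asserts the homogeneity of Fano manifolds with nef tangent bundle. Following an approach to it started in \cite{MOSW}, Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski obtained the next criterion \cite[Theorem~1.2]{OSWW}, in which the tangent bundle is not assumed to be nef.

\begin{theorem}\label{thm:main}
If every elementary contraction of a complex Fano manifold $X$ is a smooth $\P^1$-fibration, then $X\simeq G/B$ for some semisimple algebraic group $G$ and some Borel subgroup $B\subset G$.
\end{theorem}

The original proof attaches to $X$ a Dynkin diagram, hence a model $G/B$, and identifies Bott--Samelson varieties of $X$ with those of the model by computing groups of extensions. The computation depends on the diagram. The type ${\rm G}_2$ is referred to an earlier classification, and the type ${\rm F}_4$ requires a recognition theorem for varieties of minimal rational tangents. A somewhat stronger statement is proved in the appendix of \cite{OSW}. More recently, Grojnowski and Shepherd-Barron \cite{GS} made the comparison with the model uniform, and valid over any base. They work with families of Bott--Samelson varieties, control the extension classes through spectral sequences of complexes filtered by roots, and use the normality of Schubert varieties.

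In this paper we do not compare $X$ with a model. We show directly that $T_X$ is globally generated, and take $G=\operatorname{Aut}^0(X)$. The argument is confined to the complex numbers. It uses the Fano condition only to know that the fibers span $N_1(X)$, so it gives the following form of the theorem, which is also covered by \cite{GS}.

\begin{theorem}\label{thm:span}
Let $X$ be a complex projective manifold with smooth $\P^1$-fibrations $\pi_1,\dots,\pi_n$ whose fibers span $N_1(X)$. Then $G=\operatorname{Aut}^0(X)$ is semisimple, and $X\simeq G/B$ for a Borel subgroup $B\subset G$.
\end{theorem}

The idea comes from the following picture. On $G/B$, the trivial bundle whose fiber is the Lie algebra $\fg$ carries the Killing form, and has a filtration whose factors are the cotangent bundle, a trivial bundle and the tangent bundle. A bundle of this shape can be built on $X$ without knowing $\fg$. In Section~\ref{sec:reflect} we see that the fibrations define a finite group $W$ acting on divisor classes, and in Section~\ref{sec:BS} that
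$$\sum_{w\in W}w(L)^2=0\quad\mbox{in }H^4(X,\R)$$
for every line bundle $L$. In Section~\ref{sec:bundle} this relation allows us to glue local copies of $T_X\oplus\cO_X^{m}\oplus\Omega_X$ into a bundle $\cE$ with a quadratic form and a surjection onto $T_X$. The quadratic form forces $\cE$ to be trivial on the fibers of every $\pi_i$, and hence on $X$. Both theorems follow in Section~\ref{sec:homog}.

Several ingredients are borrowed. The group $W$, the idea of bounding it by means of an anti-invariant polynomial, and the Bott--Samelson varieties of $X$ come from \cite[Sections 2 and 3]{OSWW}; the volume polynomial is used for that purpose in \cite[Section 3]{GS}. On $G/B$ the relation above belongs to Borel's presentation of the cohomology ring. Testing the triviality of a bundle along chains of rational curves is a familiar technique, see \cite{AW} and \cite[Section 4]{Er}. The construction of $\cE$ is taken from the theory of transitive Courant algebroids, where \v{S}evera and Bressler identified the first Pontryagin class as the obstruction to extending an Atiyah algebra by $\Omega_X$ (see \cite{Br}, and \cite{AL} for the link with parabolic geometries). What appears to be new is the use of this bundle, through Proposition~\ref{prop:fibers}, to prove homogeneity. No result of these papers is assumed: the proofs below rely only on textbook theorems, recalled where they are applied.

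\begin{notation}\label{notn:X}
Manifolds are connected and of positive dimension, except that the base of a fibration may be a point. A \emph{smooth $\P^1$-fibration} is a smooth morphism of complex projective manifolds whose fibers are all isomorphic to $\P^1$; it need not be the projectivization of a vector bundle. From now on $X$ and $\pi_i:X\to X_i$, $i=1,\dots,n$, are as in Theorem~\ref{thm:span}, and $d=\dim X$. We write $\Gamma_i$ for a fiber of $\pi_i$ and $K_i$ for the relative canonical class, so that $K_i\cdot\Gamma_i=-2$. The space $N^1(X)$ of numerical classes of $\R$-divisors, dual to the space $N_1(X)$ of numerical classes of real $1$-cycles, is regarded as a subspace of $H^2(X,\R)$. A line bundle and its class are denoted by the same letter.
\end{notation}

\section{The reflection group}\label{sec:reflect}

We begin by attaching to each fibration an involution of the whole cohomology ring of $X$.

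\begin{lemma}\label{lem:invol}
For every $i$ there is an involution $r_i$ of the graded algebra $H^*(X,\R)$ such that:
\begin{enumerate}
\item the classes fixed by $r_i$ are exactly those in $\pi_i^*H^*(X_i,\R)$;
\item $r_i(D)=D+(D\cdot\Gamma_i)K_i$ for every $D\in H^2(X,\R)$;
\item $r_i$ acts as $-1$ on $H^{2d}(X,\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the analytic topology $\pi_i$ is a fiber bundle with group $\operatorname{PGL}_2(\C)$. Differentiably, this group can be reduced to its maximal compact subgroup $\operatorname{SO}(3)$, which acts on the sphere $\P^1$ by rotations. Rotations commute with the antipodal map, so the antipodal maps of the fibers define a differentiable involution of $X$ over $X_i$. Let $r_i$ be its action on cohomology.

The involution reverses the orientation of the vertical tangent bundle, whose Euler class is $-K_i$; hence $r_i(K_i)=-K_i$. Since $K_i\cdot\Gamma_i\neq0$, the Leray--Hirsch theorem says that every class can be written uniquely as $\pi_i^*a+K_i\,\pi_i^*b$, with $a,b\in H^*(X_i,\R)$. Its image under $r_i$ is $\pi_i^*a-K_i\,\pi_i^*b$. This gives (1). For a class $D$ of degree two we have $b=-(D\cdot\Gamma_i)/2$, which gives (2), and in degree $2d$ we have $a=0$, which gives (3).
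\end{proof}

By (2), the $r_i$ preserve $N^1(X)$ and the lattice $\Lambda\subset N^1(X)$ of classes of line bundles. Let $W\subset\operatorname{GL}(N^1(X))$ be the group generated by their restrictions.

\begin{proposition}\label{prop:finite}
The group $W$ is finite.
\end{proposition}

\begin{proof}
The polynomial $V(D)=\int_XD^d$ on $N^1(X)$ is nonzero, being positive on ample classes. By Lemma~\ref{lem:invol}\,(3) we have $V\circ r_i=-V$. Thus $V$ vanishes on the hyperplane $\{D\cdot\Gamma_i=0\}$, which $r_i$ fixes pointwise, and $V\circ w=\pm V$ for all $w\in W$. It follows that each linear form
$$\lambda_{i,w}(D):=w(D)\cdot\Gamma_i$$
divides $V$, so that there are finitely many of these forms up to scalars. For fixed $i$ they all map $\Lambda$ onto the same nonzero subgroup of $\Z$, hence two of them that are proportional agree up to sign. The set of the $\lambda_{i,w}$ is therefore finite. Since the $\Gamma_i$ span $N_1(X)$, an element $w$ is determined by $\lambda_{1,w},\dots,\lambda_{n,w}$.
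\end{proof}

\section{Bott--Samelson varieties}\label{sec:BS}

The goal of this section is to show that a cohomology class of positive degree, or a vector bundle, which is a pull-back from each $X_i$ must be trivial.

\subsection{Chains of fibers}

\begin{notation}
Two points of $X$ are \emph{equivalent} if they are joined by a connected chain of fibers of the maps $\pi_1,\dots,\pi_n$. For $Y\subset X$ we denote by $\widehat Y$ the set of points equivalent to some point of $Y$. We call $Y$ \emph{saturated} if $\widehat Y=Y$, that is, if $\pi_i^{-1}(\pi_i(Y))=Y$ for all $i$.
\end{notation}

\begin{remark}\label{rem:sat}
If $Y$ is closed and irreducible, so is $\pi_i^{-1}(\pi_i(Y))$, and this set either equals $Y$ or has dimension $\dim Y+1$. Repeating this operation as long as some index raises the dimension, we arrive at $\widehat Y$. In particular $\widehat Y$ is closed and irreducible.
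\end{remark}

The next lemma is usually deduced from the existence of rational quotients \cite[IV.4.16]{Ko}. In our situation there is an elementary argument.

\begin{lemma}\label{lem:chain}
Any two points of $X$ are equivalent.
\end{lemma}

\begin{proof}
No prime divisor $D\subset X$ is saturated. Otherwise the fibers through a point of $X\setminus D$ would miss $D$, so $D\cdot\Gamma_i=0$ for all $i$, and $D$ would be numerically trivial. This is impossible on a projective manifold.

Suppose that the equivalence class $C$ of a point $x$, which is closed and irreducible by Remark~\ref{rem:sat}, has dimension $e<d$. Embed $X$ in a projective space, take a linear subspace $\Pi$ of codimension $e+1$ disjoint from $C$, and set $S=X\cap\Pi$. Then $\widehat S$ is disjoint from $C$. By Remark~\ref{rem:sat} it is a finite union of closed irreducible saturated sets, so it has codimension at least two in $X$.

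Cutting $X$ with $d-1$ general hyperplanes through $x$ and taking a component, we obtain an irreducible projective curve $R$ through $x$, not contained in $C$ and disjoint from $\widehat S$. The closed irreducible set $\widehat R$ strictly contains $C$, so it has dimension at least $e+1$ and meets $\Pi$. Hence some point of $R$ is equivalent to a point of $S$, contradicting $R\cap\widehat S=\emptyset$.
\end{proof}

Fix $x\in X$. By Lemma~\ref{lem:chain}, the process of Remark~\ref{rem:sat} leads from $\{x\}$ to $X$ in $d$ steps; let $l_1,\dots,l_d$ be the indices used. Let $f_0$ be the inclusion of $Z_0=\{x\}$ in $X$, and define recursively the \emph{Bott--Samelson varieties}
$$Z_k:=Z_{k-1}\times_{X_{l_k}}X,\qquad k=1,\dots,d,$$
with projections $p_k:Z_k\to Z_{k-1}$ and $f_k:Z_k\to X$, so that
\begin{equation}\label{eq:square}
\pi_{l_k}\circ f_k=\pi_{l_k}\circ f_{k-1}\circ p_k.
\end{equation}
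Set $Z=Z_d$ and $f=f_d$. Each $p_k$ is a smooth $\P^1$-fibration, so $Z$ is a projective manifold of dimension $d$ with $H^q(Z,\cO_Z)=0$ for $q>0$. Moreover $f_k(Z_k)=\pi_{l_k}^{-1}(\pi_{l_k}(f_{k-1}(Z_{k-1})))$, so $f:Z\to X$ is surjective, and hence generically finite. We will need nothing else about these varieties.

\subsection{Classes and bundles that descend along every fibration}

\begin{lemma}\label{lem:inj}
The map $f^*$ is injective on $H^*(X,\R)$, and on $H^q(X,\cV)$ for every vector bundle $\cV$ and every $q$. In particular $H^q(X,\cO_X)=0$ for $q>0$.
\end{lemma}

\begin{proof}
Represent a nonzero de Rham (respectively, Dolbeault) class by a form $\alpha$. By Poincar\'e (respectively, Serre) duality there is a closed form (respectively, a $\bar\partial$-closed form with values in $\cV^\vee$) $\beta$ of complementary degree with $\int_X\alpha\wedge\beta\neq0$. Then
$$\int_Zf^*\alpha\wedge f^*\beta=\deg(f)\int_X\alpha\wedge\beta\neq0,$$
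so the class of $f^*\alpha$ is nonzero.
\end{proof}

\begin{proposition}\label{prop:descent}
The following hold on $X$.
\begin{enumerate}
\item A class $\eta\in H^q(X,\R)$, $q>0$, fixed by all the $r_i$ is zero.
\item A vector bundle $\cV$ that is trivial on all fibers of all the $\pi_i$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:invol}\,(1), $\eta$ is a pull-back from each $X_i$. Then (\ref{eq:square}) gives $f_k^*\eta=p_k^*f_{k-1}^*\eta$ for all $k$. So $f^*\eta$ is a pull-back from the point $Z_0$, hence zero, and (1) follows from Lemma~\ref{lem:inj}.

In (2), cohomology and base change shows that $\pi_{i*}\cV$ is locally free and that $\cV\simeq\pi_i^*\pi_{i*}\cV$, for every $i$. The same recursion then gives $f^*\cV\simeq\cO_Z^s$, where $s$ is the rank of $\cV$. By Lemma~\ref{lem:inj}, it follows that $H^q(X,\cV)=0$ for $q>0$, and that $\operatorname{ch}(\cV)=s$ in $H^*(X,\R)$. The Hirzebruch--Riemann--Roch formula yields
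$$h^0(X,\cV)=\chi(X,\cV)=\int_X\operatorname{ch}(\cV)\operatorname{td}(X)=s\,\chi(X,\cO_X)=s.$$
Thus the injection $H^0(X,\cV)\to H^0(Z,\cO_Z^s)=\C^s$ is bijective. The elements of a basis of $H^0(X,\cV)$ are therefore linearly independent at every point of $f(Z)=X$.
\end{proof}

\begin{corollary}\label{cor:squares}
There are line bundles $L_1,\dots,L_m$ on $X$, with $L_1$ ample, such that
\begin{equation}\label{eq:squares}
L_1^2+\dots+L_m^2=0\quad\mbox{in }H^4(X,\R).
\end{equation}
\end{corollary}

\begin{proof}
Take $L_1$ ample, and let $L_1,\dots,L_m$ represent the elements of its $W$-orbit in $\Lambda$, which is finite by Proposition~\ref{prop:finite}. Each $r_i$ is a ring homomorphism permuting these classes, so it fixes the sum of their squares. Now apply Proposition~\ref{prop:descent}\,(1).
\end{proof}

\section{An extension of the tangent bundle}\label{sec:bundle}

We now turn the relation (\ref{eq:squares}) into a vector bundle, to which we will apply the second part of Proposition~\ref{prop:descent}.

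\begin{notation}
We fix $L_1,\dots,L_m$ as in Corollary~\ref{cor:squares}. If $u$ is an $m$-tuple of functions and $u'$ an $m$-tuple of functions or of $1$-forms, we set $u\cdot u'=\sum_a u_au'_a$. For $m$-tuples $\theta,\theta'$ of $1$-forms we set $\theta\wedge\theta'=\sum_a\theta_a\wedge\theta'_a$. Contraction with a vector field $v$ is denoted by $\iota_v$, so that $\iota_v(\theta\wedge\theta')=\theta(v)\cdot\theta'-\theta'(v)\cdot\theta$.
\end{notation}

\subsection{Construction of the bundle}

\begin{proposition}\label{prop:bundle}
There are exact sequences of vector bundles on $X$
$$0\to\Omega_X\to\cE\to\cA\to0,\qquad 0\to\cO_X^m\to\cA\to T_X\to0,$$
and a quadratic form $Q:\cE\to\cO_X$, such that:
\begin{enumerate}
\item the class of the second sequence in $H^1(X,\Omega_X)^m$ is a nonzero multiple of $(c_1(L_1),\dots,c_1(L_m))$;
\item if a vector $e\in\cE_y$, $y\in X$, maps to $u\in\C^m\subset\cA_y$, then $Q(e)=u\cdot u$.
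\end{enumerate}
\end{proposition}

\begin{proof}
Consider the bundle $\cE_0=T_X\oplus\cO_X^m\oplus\Omega_X$ with the quadratic form
$$Q(v,u,\xi)=u\cdot u-2\xi(v).$$
Given, on an open set, an $m$-tuple $\theta$ of $1$-forms and a $2$-form $b$, define an automorphism of $\cE_0$ over that set by
$$g(\theta,b)(v,u,\xi)=\Big(v,\ \ u+\theta(v),\ \ \xi+\big(u+\tfrac12\theta(v)\big)\cdot\theta+\tfrac12\iota_vb\Big).$$
It preserves $Q$, because it adds $2u\cdot\theta(v)+\theta(v)\cdot\theta(v)$ to both $u\cdot u$ and $2\xi(v)$. The maps $g(\theta,b)\circ g(\theta',b')$ and $g(\theta+\theta',b+b')$ differ only in the last component, where the first minus the second is $\frac12(\theta'(v)\cdot\theta-\theta(v)\cdot\theta')$. Hence
\begin{equation}\label{eq:law}
g(\theta,b)\circ g(\theta',b')=g(\theta+\theta',\ b+b'-\theta\wedge\theta').
\end{equation}

Choose an affine open cover $\{U_\alpha\}$ of $X$ trivializing every $L_a$, with transition functions $h_{a,\alpha\beta}$, and set
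$$\theta_{\alpha\beta}=(d\log h_{1,\alpha\beta},\dots,d\log h_{m,\alpha\beta}).$$
Then $\theta_{\alpha\beta}+\theta_{\beta\gamma}=\theta_{\alpha\gamma}$, and this \v{C}ech cocycle represents $(c_1(L_a))_a\in H^1(X,\Omega_X)^m$, up to a universal nonzero constant. Consequently the cocycle $\theta_{\alpha\beta}\wedge\theta_{\beta\gamma}$ represents a multiple of $\sum_ac_1(L_a)^2\in H^2(X,\Omega_X^2)$. The Hodge decomposition embeds $H^2(X,\Omega_X^2)$ in $H^4(X,\C)$ compatibly with cup products, so this class is zero by (\ref{eq:squares}). Thus there are $2$-forms $b_{\alpha\beta}$ on $U_\alpha\cap U_\beta$ with
$$b_{\alpha\beta}+b_{\beta\gamma}-b_{\alpha\gamma}=\theta_{\alpha\beta}\wedge\theta_{\beta\gamma}.$$

By (\ref{eq:law}), the maps $g_{\alpha\beta}=g(\theta_{\alpha\beta},b_{\alpha\beta})$ satisfy $g_{\alpha\beta}\circ g_{\beta\gamma}=g_{\alpha\gamma}$. They glue the bundles $\cE_0|_{U_\alpha}$ into a bundle $\cE$, on which $Q$ is well defined. They are the identity on the summand $\Omega_X$, which thus becomes a subbundle of $\cE$. The quotient $\cA$ is glued by the maps $(v,u)\mapsto(v,u+\theta_{\alpha\beta}(v))$, which gives the second sequence and (1). Finally, (2) is the equality $Q(0,u,\xi)=u\cdot u$.
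\end{proof}

\subsection{Restriction to the fibers}

\begin{proposition}\label{prop:fibers}
The bundle $\cE$ is trivial on every fiber $\Gamma$ of every $\pi_i$.
\end{proposition}

\begin{proof}
Set $\delta=(L_1\cdot\Gamma,\dots,L_m\cdot\Gamma)\in\Z^m$. Since $L_1$ is ample, $\delta\cdot\delta>0$.

We first describe the positive part of $\cA|_\Gamma$. Let $\cA'\subset\cA|_\Gamma$ be the inverse image of $T_\Gamma\subset T_X|_\Gamma$. It is an extension of $T_\Gamma$ by $\cO_\Gamma^m$, whose class in $H^1(\Gamma,\Omega_\Gamma)^m=\C^m$ is a nonzero multiple of $\delta$, by Proposition~\ref{prop:bundle}\,(1). Completing $\delta$ to a basis of $\C^m$, we see that $\cA'\simeq\cF\oplus\cO_\Gamma^{m-1}$, where
\begin{equation}\label{eq:euler}
0\to\cO_\Gamma\,\delta\to\cF\to T_\Gamma\to0
\end{equation}
does not split. Up to a scalar this is the Euler sequence of $\P^1$, so $\cF\simeq\cO_\Gamma(1)^2$. The normal bundle $N$ of the fiber $\Gamma$ is trivial. The quotient $\cA|_\Gamma/\cF$ is an extension of $N$ by $\cO_\Gamma^{m-1}$, and $\Omega_X|_\Gamma$ is an extension of $\cO_\Gamma(-2)$ by $N^\vee$. So neither of them receives a nonzero map from a line bundle of positive degree.

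Now $\cE|_\Gamma$ has degree zero, since its factors are the restrictions of $\Omega_X$, $\cO_X^m$ and $T_X$, and it is a sum of line bundles by Grothendieck's theorem. Suppose that it is not trivial. Then it has a line subbundle $M$ of positive degree. The restriction of $Q$ to $M$ is a section of $M^{-2}$, hence
$$Q|_M=0.$$
By the previous paragraph, the map $M\to\cA|_\Gamma$ is nonzero and takes values in $\cF\simeq\cO_\Gamma(1)^2$. Therefore $M\simeq\cO_\Gamma(1)$, and $M\to\cF$ is injective at every point. On the other hand the composition $M\to T_\Gamma\simeq\cO_\Gamma(2)$ vanishes at some point $y\in\Gamma$. By (\ref{eq:euler}), a nonzero vector $e\in M_y$ maps to $t\delta\in\C^m\subset\cA_y$ for some $t\neq0$. Proposition~\ref{prop:bundle}\,(2) gives $Q(e)=t^2\,\delta\cdot\delta\neq0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:spanned}
The tangent bundle of $X$ is globally generated.
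\end{corollary}

\begin{proof}
It is a quotient of $\cE$, which is trivial by Propositions~\ref{prop:fibers} and \ref{prop:descent}\,(2).
\end{proof}

\section{Homogeneity}\label{sec:homog}

It remains to identify the automorphism group and the stabilizer of a point. We use two standard facts on linear algebraic groups \cite[\S\S10--11]{Bo}. A connected solvable group acting on a projective variety has a fixed point. In a connected group $G$, a closed subgroup $P$ with $G/P$ projective is connected and contains a Borel subgroup.

\begin{proof}[Proof of Theorem~\ref{thm:span}]
By Lemma~\ref{lem:inj} we have $H^1(X,\cO_X)=0$, so a line bundle is determined by its class in $H^2(X,\Z)$. The connected group $G=\operatorname{Aut}^0(X)$ acts trivially on cohomology, so it preserves a very ample line bundle, and is a linear algebraic group. Its Lie algebra is $H^0(X,T_X)$. By Corollary~\ref{cor:spanned} all its orbits are open, whence $X\simeq G/P$, where $P$ is the stabilizer of a point $x$. The radical of $G$ fixes a point of $X$. Being normal, it fixes every point, so it is trivial and $G$ is semisimple.

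To see that $P$ is a Borel subgroup it now suffices to show that it is solvable. Note first that $G$ permutes the fibers of each $\pi_i$. Indeed, for $g\in G$ the curve $g(\Gamma_i)$ is homologous to $\Gamma_i$, so the pull-back of an ample divisor of $X_i$ has degree zero on it, and it is a fiber.

The derived series of $P$ consists of closed subgroups, so it stabilizes at a subgroup $H$ with $H=[H,H]$. If $H$ fixes a point $y$, then it acts on the fiber of $\pi_i$ through $y$. It does so trivially, because the stabilizer of a point in $\operatorname{PGL}_2(\C)$ is solvable. Thus the fixed locus of $H$ is saturated. It contains $x$, so it equals $X$ by Lemma~\ref{lem:chain}. Hence $H$ is trivial and $P$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Cone and Contraction Theorems \cite[Theorem~3.7]{KM}, the Mori cone of a Fano manifold $X$ is generated by finitely many extremal rays, each of which is the ray contracted by an elementary contraction. By hypothesis these contractions are smooth $\P^1$-fibrations, so each ray is generated by the class of a fiber. Since the Mori cone spans $N_1(X)$, Theorem~\ref{thm:span} applies.
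\end{proof}

\begin{thebibliography}{MOSW}

\bibitem[AW]{AW} M.~Andreatta and J.~A.~Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle}, Invent. Math. \textbf{146} (2001), 209--217.

\bibitem[AL]{AL} S.~Armstrong and R.~Lu, \emph{Courant algebroids in parabolic geometry}, arXiv:1112.6425.

\bibitem[Bo]{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[Br]{Br} P.~Bressler, \emph{The first Pontryagin class}, Compos. Math. \textbf{143} (2007), 1127--1163; arXiv:math/0509563.

\bibitem[CP]{CP} F.~Campana and T.~Peternell, \emph{Projective manifolds whose tangent bundles are numerically effective}, Math. Ann. \textbf{289} (1991), 169--187.

\bibitem[Er]{Er} S.~Ermakova, \emph{Vector bundles of finite rank on complete intersections of finite codimension in ind-Grassmannians}, arXiv:1503.05573.

\bibitem[GS]{GS} I.~Grojnowski and N.~I.~Shepherd-Barron, \emph{Recognizing flag varieties and reductive groups}, arXiv:2509.03504.

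\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MOSW]{MOSW} R.~Mu\~noz, G.~Occhetta, L.~E.~Sol\'a Conde and K.~Watanabe, \emph{Rational curves, Dynkin diagrams and Fano manifolds with nef tangent bundle}, Math. Ann. \textbf{361} (2015), 583--609; arXiv:1304.3928.

\bibitem[OSWW]{OSWW} G.~Occhetta, L.~E.~Sol\'a Conde, K.~Watanabe and J.~A.~Wi\'sniewski, \emph{Fano manifolds whose elementary contractions are smooth $\P^1$-fibrations: a geometric characterization of flag varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 573--607; arXiv:1407.3658.

\bibitem[OSW]{OSW} G.~Occhetta, L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski, \emph{Flag bundles on Fano manifolds}, J. Math. Pures Appl. (9) \textbf{106} (2016), 651--669; arXiv:1601.07299.

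\end{thebibliography}

\end{document}
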